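\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{dsfont}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Lam{\Lambda}
\def\lam{\lambda}
\def\Om{\Omega}
\def\eps{\varepsilon}
\def\1{\mathds{1}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand\hat{\widehat}
\newcommand{\dotprod}[2]{\langle #1 , #2 \rangle}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\sinc}{\operatorname{sinc}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\secref}[1]{Section~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}

\begin{document}

\title[A sharp density version of Fuglede's conjecture]
{A sharp density version of Fuglede's conjecture for convex bodies in three dimensions}
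\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A convex body $\Om\subset\R^d$ tiles the space by translations if and only if $L^2(\Om)$ has an orthogonal basis of exponentials. This was proved for three-dimensional polytopes by Greenfeld and Lev, and in general by Lev and Matolcsi. The frequencies of such a basis have density $|\Om|$.

We show that in dimensions two and three much less than a basis is needed. If $L^2(\Om)$ contains an orthogonal system of exponentials whose frequencies have upper density greater than $|\Om|/5$, then $\Om$ tiles by translations. The constant $1/5$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\Om\subset\R^d$ be a bounded measurable set of positive measure $|\Om|$. We call $\Lam\subset\R^d$ an \emph{orthogonal set} for $\Om$ if the functions
\[
e_\lam(x)=e^{2\pi i\dotprod{\lam}{x}},\qquad \lam\in\Lam,
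\]
are pairwise orthogonal in $L^2(\Om)$. If they are also complete, then $\Lam$ is a \emph{spectrum} and $\Om$ is a \emph{spectral set}. Fuglede \cite{Fug74} conjectured that the spectral sets are exactly those which \emph{tile by translations}, meaning that some family of translates of $\Om$ covers almost every point of $\R^d$ exactly once. For general sets this is false. The first counterexample is due to Tao \cite{Tao04}, and by now there are counterexamples in the plane \cite{Zha26}.

\subsection{}
For a \emph{convex body}, that is, a compact convex set with non-empty interior, the conjecture is true. Its geometric side is described by a theorem of Venkov \cite{Ven54} and McMullen \cite{McM80}:

\emph{A convex body tiles by translations if and only if it is a centrally symmetric polytope, its facets are centrally symmetric, and each of its belts has $4$ or $6$ facets.}

Here a \emph{belt} consists of all the facets parallel to a given $(d-2)$-dimensional face. A convex body which tiles does so also along a lattice, and the dual lattice is then a spectrum.

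The converse direction took longer. Kolountzakis \cite{Kol00a} showed that spectral convex bodies are centrally symmetric, and Iosevich, Katz and Tao \cite{IKT03} settled the planar case. Greenfeld and Lev \cite{GL17} proved that a spectral convex polytope in $\R^3$ tiles by translations. Finally, Lev and Matolcsi \cite{LM22} proved this for all convex bodies in all dimensions.

One may ask how much of the hypothesis is really needed. If orthogonality is relaxed, the conclusion is lost: every centrally symmetric convex polygon has a Riesz basis of exponentials \cite{DL22}. See \cite{CZ26} for the conditions which remain necessary in that setting. In this paper we keep the orthogonality and give up the completeness.

\subsection{}
We measure the size of $\Lam$ by its \emph{upper uniform density}
\[
D(\Lam)=\limsup_{\rho\to\infty}\ \sup_{x\in\R^d}\frac{\#(\Lam\cap(x+[0,\rho]^d))}{\rho^d}.
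\]
An orthogonal set for $\Om$ satisfies $D(\Lam)\le|\Om|$, and a spectrum satisfies $D(\Lam)=|\Om|$, see \cite{Kol04}. Our main result is that a fifth of this density is the true threshold.

\begin{thm}\label{thmMain}
Let $\Om$ be a convex body in $\R^2$ or in $\R^3$. If $\Om$ has an orthogonal set $\Lam$ with
\[
D(\Lam)>\tfrac15\,|\Om|,
\]
then $\Om$ tiles by translations.
\end{thm}

\begin{corollary}
A convex body in $\R^2$ or $\R^3$ either has a lattice spectrum, or else all of its orthogonal sets have upper density at most $|\Om|/5$.
\end{corollary}

\thmref{thmMain} contains the spectral set theorems of \cite{IKT03} and \cite{GL17}, and the cases $d\le 3$ of \cite{LM22}. The proof does not rely on these theorems. The constant cannot be improved:

\begin{thm}\label{thmSharp}
For each $d\ge2$ there is a convex polytope $\Om\subset\R^d$ which does not tile by translations, and which has an orthogonal set of density exactly $|\Om|/5$.
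\end{thm}

\subsection{}
The number $5$ comes from the theory of multiple tilings. A \emph{lattice} $\Lam$ is orthogonal for $\Om$ if and only if the translates of $\Om$ along the dual lattice cover almost every point the same number $q$ of times, and in this case $D(\Lam)=|\Om|/q$. Yang and Zong \cite{YZ19, YZ21} proved that a convex polygon with a $q$-fold translative tiling, $q\le4$, also has an ordinary tiling. They found octagons and decagons showing that this fails for $q=5$, and \thmref{thmSharp} is a direct consequence of their examples. The result for $q \le 4$ was extended to three dimensions by Han, Sriamorn, Yang and Zong \cite{HSYZ21}.

Thus \thmref{thmMain} was known for lattices. A general orthogonal set need not be periodic, and no multiple tiling comes with it. We replace the tiling by a positive measure, in the spirit of the weak tilings of \cite{LM22}, and extract from $\Lam$ enough arithmetic structure to make this measure periodic. There is one configuration in which this cannot be done, and it is treated by a volume estimate.

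We do not know whether \thmref{thmMain} holds for $d\ge4$; see \secref{secRem}.

\subsection{}
\secref{secPre} contains background material. In Sections \ref{secPoly} and \ref{secZon} we show that $\Om$ is a zonotope, and obtain two conditions on the differences of $\Lam$. In \secref{secBelt} these conditions are analyzed for a belt with at least $8$ facets. \secref{secFive} contains the geometric lemma which produces the number $5$. The density is estimated in Sections \ref{secDenI} and \ref{secDenII}, and both theorems are deduced in \secref{secProof}.

\section{Preliminaries}\label{secPre}

\subsection{Notation}
The Fourier transform of a finite measure is $\hat\sigma(\xi)=\int e^{-2\pi i\dotprod{\xi}{x}}d\sigma(x)$. If $Z$ is a $k$-dimensional polytope, then $\sigma_Z$ is the $k$-dimensional volume measure on $Z$. We write $\sinc t=\sin(\pi t)/(\pi t)$, and $[0,v]$ for the segment joining $0$ to $v$. For $x\in\R^3$ we put $\bar x=(x_1,x_2)$. The determinant of two vectors $a,b\in\R^2$ is denoted by $a\wedge b$.

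\subsection{Orthogonal sets}
Let $\Om$ be a convex body. A set $\Lam$ is orthogonal if and only if $\hat\1_\Om$ vanishes at all its non-zero differences. In particular, the distances between its points are bounded below by a positive constant depending only on $\Om$. If $M$ is an invertible matrix, then $(M^{-1})^\top\Lam$ is orthogonal for $M\Om$, and the ratio $D(\Lam)/|\Om|$ is unchanged.

If $f=\sum c_\lam e_\lam$ is a finite sum with frequencies in an orthogonal set, then
\begin{equation}\label{eqEnergy}
\int_{\Om+t}|f|^2=|\Om|\sum|c_\lam|^2,\qquad t\in\R^d.
\end{equation}
Suppose that $f_r$ is a sequence of such sums with $\int_\Om|f_r|^2=1$. By \eqref{eqEnergy}, a subsequence of the measures $|f_r|^2dx$ converges vaguely to a locally finite positive measure $\mu$, and
\begin{equation}\label{eqWindow}
\mu(\interior\Om+t)\le1\le\mu(\Om+t),\qquad t\in\R^d.
\end{equation}

\subsection{Recurrence}
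We say that $\Lam$ is \emph{recurrent along} a non-zero vector $u$ if for each $\lam\in\Lam$ there are $\lam_r\in\Lam$ and integers $N_r\to\infty$ such that $\lam_r-N_ru\to\lam$.

\begin{lem}\label{lemRec}
Let $\Lam_r$ be orthogonal sets for $\Om$, and let $Q_r$ be cubes with $|Q_r|\to\infty$ and $\#(\Lam_r\cap Q_r)/|Q_r|\to D$. Given finitely many non-zero vectors, there is an orthogonal set of upper density at least $D$ which is recurrent along each of them.
\end{lem}

\begin{proof}
Let $X$ be the collection of all orthogonal sets for $\Om$, identified with their counting measures. With the vague topology, $X$ is a compact metrizable space on which the translations act continuously. Let $P_r$ be the distribution of $\Lam_r-x$, where $x$ is uniform in $Q_r$, and let $P$ be a weak limit of a subsequence of $P_r$. Then $P$ is translation invariant, and
\[
\int_X\sum_{\lam\in\Gamma}h(\lam)\,dP(\Gamma)=D\int h
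\]
for continuous compactly supported $h$. Hence the uniformly bounded functions $n^{-d}\#(\Gamma\cap[0,n]^d)$ have mean $D$. By Fatou's lemma, their upper limit is at least $D$ on a set of positive $P$-measure. By the Poincar\'e recurrence theorem, almost every $\Gamma$ is recurrent along each of the given vectors.
\end{proof}

\subsection{Convex polytopes}
We use the following classical facts, see \cite{Sch14}. A convex polytope is centrally symmetric if each of its facets has a parallel facet of the same area (Minkowski). A convex polytope in $\R^3$ with centrally symmetric facets is a \emph{zonotope}, that is, a translate of a sum $[0,v_1]+\dots+[0,v_N]$. The volume of such a sum in $\R^d$ is the sum of the absolute values of the determinants of all $d$-element subfamilies of the \emph{generators} $v_j$.

\section{The body is a polytope}\label{secPoly}

The next result was proved for spectral convex bodies in \cite{LM22}. As there, we produce a positive measure with an atom, and examine the translates which touch $\Om$.

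\begin{thm}\label{thmPoly}
A convex body $\Om\subset\R^d$ $(d\ge2)$ which has an orthogonal set of positive upper density is a polytope.
\end{thm}

\begin{proof}
Choose cubes $Q_r$ of side $\rho_r\to\infty$, containing $n_r$ points of the orthogonal set $\Lam$, where $n_r/\rho_r^d\to D(\Lam)>0$. Let
\[
f_r=(n_r|\Om|)^{-1/2}\sum_{\lam\in\Lam\cap Q_r}e_\lam ,
\]
and let $\mu$ be a limit measure as in \eqref{eqWindow}. We have $|f_r(x)|^2\ge n_r/(4|\Om|)$ for $|x|\le c/\rho_r$, with $c=c(d)>0$. It follows that $\mu(\{0\})>0$.

For a unit vector $u$, let $\Om(u)$ be the face of $\Om$ on which $\dotprod{\cdot}{u}$ is maximal. Let $x$ be a \emph{regular} boundary point, that is, one with a unique outer unit normal $u$. We claim that
\begin{equation}\label{eqContact}
\mu(\Om(-u)-x)\ge\mu(\{0\}).
\end{equation}
Let $\nu$ be the translate of $\mu$ by $x$, and let $C(p)$ be the closed tangent cone of $\Om$ at a point $p \in \Om$. If $p$ lies in neither $\Om(u)$ nor $\Om(-u)$, then the hyperplane $u^\perp$ meets $\interior C(p)$, and so $\partial C(p)\cap u^\perp$ has measure zero in $u^\perp$. By Fubini's theorem we can fix $w\in u^\perp$ such that $w\notin\partial C(p)$ for $\nu$-almost every such $p$.

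Since $C(x)$ is a half-space, there are positive numbers $\eps_r,\eta_r\to0$ such that the vectors $z_r^\pm=\eps_r(w\pm\eta_ru)$ satisfy $x+z_r^-\in\interior\Om$. By \eqref{eqWindow},
\[
\int\big(\1_\Om(p+z_r^+)-\1_{\interior\Om}(p+z_r^-)\big)\,d\nu(p)\ge0 .
\]
By the choice of $w$, the integrand tends to zero $\nu$-a.e.\ outside $\Om(u)\cup\Om(-u)$. It is non-positive on $\Om(u)$, equal to $-1$ at $x$, and at most $1$ on $\Om(-u)$. Letting $r\to\infty$ we get \eqref{eqContact}.

If $x,x'$ are regular points with distinct normals $u,u'$, then the sets $\Om(-u)-x$ and $\Om(-u')-x'$ are disjoint. Indeed, for a common point $y$, the number $-\dotprod{y}{u}$ would be the width of $\Om$ in the direction $u$. As $x'$ and $x'+y$ both lie in $\Om$, the vector $u$ would be a normal at $x'$.

All these sets lie in the compact set $\Om-\Om$. So by \eqref{eqContact} only finitely many normals occur at regular points. Since $\Om$ is the intersection of its supporting half-spaces at the regular points, it is a polytope.
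\end{proof}

\section{The body is a zonotope}\label{secZon}

\subsection{}
We now use the behavior of $\hat\1_\Om$ in the directions orthogonal to the faces. This method is due to Kolountzakis and Papadimitrakis \cite{KP02}, and was developed in \cite{GL17, GL20}. The recurrence allows us to draw conclusions about \emph{every} difference of $\Lam$. Conditions similar to \eqref{eqEdge} below appear in the study of multiple tilings \cite{Kol00b, GKRS13}.

If $F$ is a facet of a zonotope, we let $\tau_F$ be the translation which takes the opposite facet onto $F$.

\begin{thm}\label{thmZon}
Suppose that a convex polytope $\Om\subset\R^3$ has an orthogonal set of upper density $D>0$. Then $\Om$ is a zonotope. Moreover, $\Om$ has an orthogonal set $\Lam$, with $D(\Lam)\ge D$, such that the following holds for every $\xi\in\Lam-\Lam$ and every facet $F$. First,
\begin{equation}\label{eqFacet}
\dotprod{\xi}{\tau_F}\in\Z\quad\text{or}\quad\hat\sigma_F(\xi)=0 .
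\end{equation}
Second, if $A$ is an edge of $F$ which is a translate of $[0,v]$, and $A+g$ is the opposite edge of $F$, then
\begin{equation}\label{eqEdge}
\dotprod{\xi}{\tau_F}\in\Z\quad\text{or}\quad\dotprod{\xi}{g}\in\Z\quad\text{or}\quad\dotprod{\xi}{v}\in\Z\setminus\{0\}.
\end{equation}
\end{thm}

\subsection{}
Let $Z \subset \R^3$ be a convex polytope of dimension $k\in\{2,3\}$, and let $u$ be a vector whose orthogonal projection $u'$ onto the direction space of $Z$ is non-zero. Denote by $\sigma^+_Z$ and $\sigma^-_Z$ the $(k-1)$-dimensional volume measures on the faces of $Z$ where $\dotprod{\cdot}{u}$ is maximal and minimal. Either one may be zero. If $\eta_r=\xi_r+N_ru$, where $\xi_r$ is bounded and $N_r\to\infty$, then
\begin{equation}\label{eqAsym}
-2\pi i\dotprod{\eta_r}{u'}\,\hat\sigma_Z(\eta_r)=|u'|\big(\hat\sigma^+_Z(\eta_r)-\hat\sigma^-_Z(\eta_r)\big)+o(1).
\end{equation}
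This is the divergence theorem for the field $u'e^{-2\pi i\dotprod{\eta_r}{x}}$ on $Z$. The contribution of the remaining facets of $Z$ tends to zero by the Riemann--Lebesgue lemma.

\begin{proof}[Proof of \thmref{thmZon}]
Let $F$ be a facet, and let $u$ be its outer normal, scaled so that $\dotprod{\Om}{u}$ is an interval of length one. Let $\Lam$ be a non-empty orthogonal set which is recurrent along $u$, and let $\xi=\lam-\lam'\in\Lam-\Lam$, possibly $\xi=0$. By recurrence, there are non-zero vectors $\eta_r=\xi_r+N_ru$ in $\Lam-\Lam$ with $\xi_r\to\xi$ and integers $N_r\to\infty$. Apply \eqref{eqAsym} with $Z=\Om$. The left-hand side is zero, and the factor $e^{-2\pi iN_r\dotprod{u}{x}}$ has the same constant value on the two extreme faces. We obtain
\begin{equation}\label{eqOpp}
\hat\sigma^+_\Om(\xi)=\hat\sigma^-_\Om(\xi),\qquad\xi\in\Lam-\Lam .
\end{equation}
Such sets $\Lam$ exist by \lemref{lemRec}. Taking $\xi=0$, we see that $F$ has a parallel facet of the same area. Hence $\Om$ is centrally symmetric, and we may assume that $\Om=-\Om$.

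Next, let $A$ be an edge of $F$, let $B$ be the opposite face of $F$ (an edge or a vertex), and let $a,b$ be their midpoints. The vectors $a+b$ and $a-b$ are independent modulo the direction of $A$. So there is a vector $u$ orthogonal to $A$ with $\dotprod{a}{u}=\frac12$ and $\dotprod{b}{u}=-\frac12$. The function $\dotprod{\cdot}{u}$ equals $\frac12$ on $A$ and $-B$, and $-\frac12$ on $B$ and $-A$.

By \lemref{lemRec}, choose an orthogonal set $\Lam$ with $D(\Lam)\ge D$ which is recurrent along all the finitely many vectors $u$ considered so far. By \eqref{eqOpp}, the function $\hat\sigma_F-\hat\sigma_{-F}$ vanishes on $\Lam-\Lam$. We apply \eqref{eqAsym} to $Z=F$ and $Z=-F$, subtract, and use recurrence as before. This gives
\begin{equation}\label{eqFour}
\hat\sigma_A(\xi)+\hat\sigma_{-A}(\xi)=\hat\sigma_B(\xi)+\hat\sigma_{-B}(\xi),\qquad\xi\in\Lam-\Lam,
\end{equation}
where all four measures are length measures. For $\xi=0$ it says that $A$ and $B$ have equal lengths. Thus every facet is centrally symmetric, and $\Om$ is a zonotope.

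Now $-F=F-\tau_F$, so \eqref{eqOpp} becomes \eqref{eqFacet}. Also $a+b=\tau_F$ and $b-a=g$, while \eqref{eqFour} reads
\[
\sinc\dotprod{\xi}{v}\cdot\big(\cos2\pi\dotprod{\xi}{a}-\cos2\pi\dotprod{\xi}{b}\big)=0 .
\]
This is \eqref{eqEdge}.
\end{proof}

\section{Long belts}\label{secBelt}

\subsection{}
From here until the end of \secref{secDenII}, we assume that $\Om\subset\R^3$ is a zonotope having a belt with $2m\ge8$ facets, and that $\Lam$ is an orthogonal set satisfying \eqref{eqFacet} and \eqref{eqEdge}. Our goal is to prove that $D(\Lam)\le|\Om|/5$.

We take the generators of $\Om$ to be pairwise non-parallel. After an affine transformation, the belt consists of the facets parallel to the generator $\vec e_3=(0,0,1)$. The projections $\bar v$ of the other generators have $m$ distinct directions. Changing the sign of a generator only translates $\Om$, so we may assume that these directions lie in an open half-plane, and we number them counterclockwise. Let $Z_j$ be the sum of the segments $[0,v]$ over the generators in the $j$-th direction, and let $g_j$ be the sum of these generators. Then, up to translation,
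\[
\Om=[0,\vec e_3]+Z_1+\dots+Z_m,\qquad \bar g_j\wedge\bar g_k>0\quad(j<k).
\]
The projection of $\Om$ is the $2m$-gon
\[
\Pi=[0,\bar g_1]+\dots+[0,\bar g_m].
\]
Put $F_k=[0,\vec e_3]+Z_k$. The facets of the belt are $F_k+\sum_{j<k}g_j$ and $F_k+\sum_{j>k}g_j$, and these two differ by
\[
\tau_k=\sum_{j>k}g_j-\sum_{j<k}g_j .
\]
The two vertical edges of $F_k$ differ by $g_k$.

\subsection{}
We call $\lam,\lam'\in\Lam$ \emph{compatible} if for every $k$,
\[
\dotprod{\lam-\lam'}{g_k}\in\Z\quad\text{or}\quad\dotprod{\lam-\lam'}{\tau_k}\in\Z .
\]
By \eqref{eqEdge},
\begin{equation}\label{eqComp}
\text{$\lam$ and $\lam'$ are compatible unless $\lam_3-\lam_3'$ is a non-zero integer.}
\end{equation}
A subset of $\Lam$ is \emph{aligned} if its points are pairwise compatible. Compatibility depends only on the values of the map
\[
z(\lam)=\big(\dotprod{\lam}{g_1},\dots,\dotprod{\lam}{g_m}\big)\in(\R/\Z)^m .
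\]
Let $J\subset\{1,\dots,m\}$ be a set with an odd number of elements. Define $\eps^J\in\Z^m$ to be the vector which vanishes outside $J$, and whose entries on $J$ are $1,-1,1,\dots,1$ in this order. Let
\[
\ell_J=\{t\eps^J:t\in\R/\Z\}\subset(\R/\Z)^m .
\]
One checks directly that
\begin{equation}\label{eqSign}
\sum_{j>k}\eps_j^J-\sum_{j<k}\eps_j^J=
\begin{cases}0,&k\in J,\\ \pm1,&k\notin J.\end{cases}
\end{equation}

\begin{lem}\label{lemAligned}
A set $\Gamma\subset\Lam$ is aligned if and only if $z(\Gamma)$ lies in a coset of one of the groups $\ell_J$.
\end{lem}

\begin{proof}
The ``if'' part follows from \eqref{eqSign}. For the converse we use an observation from \cite[Section 11]{GL17}: if $X-X$ lies in the union of two subgroups $H,H'$, then it lies in one of them. (If $x-y\notin H$, then every point of $X$ is congruent modulo $H'$ to $x$ or to $y$, and $x-y\in H'$.)

Let $X=z(\Gamma)$. We may assume that $X$ has at least two points. Let $J=\{j_1<\dots<j_r\}$ be the set of coordinates which are not constant on $X$. By the observation, each $w\in X-X$ satisfies
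\[
\sum_{j>k}w_j=\sum_{j<k}w_j,\qquad k\in J .
\]
Subtracting the equations for $k=j_s$ and $k=j_{s+1}$ gives $w_{j_s}+w_{j_{s+1}}=0$. If $r$ were even, the equation for $k=j_1$ would then force $w=0$. So $r$ is odd and $w\in\ell_J$.
\end{proof}

\begin{corollary}\label{corDiamond}
Suppose that $\lam,\lam'$ are compatible, and that both are compatible with each of two points $a,a'$ which are not compatible with each other. Then $z(\lam)=z(\lam')$.
\end{corollary}

\begin{proof}
Otherwise, let $J$ be the support of $z(\lam)-z(\lam')$. The sets $\{\lam,\lam',a\}$ and $\{\lam,\lam',a'\}$ are aligned. So $z(a)$ and $z(a')$ both lie in $z(\lam)+\ell_J$, and $a,a'$ are compatible.
\end{proof}

\subsection{}
We associate with $J$ the group
\[
L_J=\Big\{\sum_jn_jg_j\;:\;n\in\Z^m,\ \sum_j\eps^J_jn_j=0\Big\}\subset\R^3 .
\]
If $z(\Gamma)$ lies in a coset of $\ell_J$, then $\dotprod{\Gamma-\Gamma}{p}\subset\Z$ for every $p\in L_J$. If $k\notin J$, then $g_k\in L_J$, and by \eqref{eqSign} the group generated by $L_J$ and $\tau_k$ contains all the $g_j$.

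\section{Five disjoint sets}\label{secFive}

\subsection{}
Let $G=\{s\vec e_3:0<s<1\}$. The next lemma takes the place of the count of tiles around a vertex or an edge in \cite{YZ21, HSYZ21}. Note that the measure in it is not assumed to be discrete.

\begin{lem}\label{lemFive}
Let $J$ be a set of odd size, and let $\mu$ be a locally finite positive measure on $\R^3$ such that:
\begin{enumerate}
\item[(i)] $\mu(\interior\Om+t)\le1$ for all $t\in\R^3$;
\item[(ii)] $\mu$ is invariant under the translations from $L_J$;
\item[(iii)] for each $k$, the measure $\sigma_{F_k}*\mu$ is invariant under translation by $\tau_k$.
\end{enumerate}
Then $\mu(G)\le1/5$.
\end{lem}

Fix a compact segment $K\subset G$, and let $h=\mu(K)$. It is enough to show that $h\le1/5$. We will find five disjoint sets, each of mass at least $h$, inside a set of mass at most one.

For $S\subset\{1,\dots,m\}$ write $p_S=\sum_{j\in S}g_j$. A point $\sum t_j\bar g_j$, where $0\le t_j\le1$, lies on the boundary of $\Pi$ only if $(t_j)$ has one of the forms
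\[
(1,\dots,1,*,0,\dots,0),\qquad(0,\dots,0,*,1,\dots,1).
\]
In particular $\bar p_S\in\interior\Pi$, unless $S$ is an initial or a final interval of $\{1,\dots,m\}$. Moreover,
\begin{equation}\label{eqLift}
p=\sum t_jg_j,\quad 0\le t_j\le1,\quad\bar p\in\interior\Pi\quad\Longrightarrow\quad G+p\subset\interior\Om .
\end{equation}
This is because $[0,\vec e_3]+p\subset\Om$, so a supporting plane through a point of $G+p$ would have to be vertical.

\subsection{}
Suppose first that $J=\{1,\dots,m\}$. Then $m$ is odd, so $m\ge5$. Consider the five sets
\begin{equation}\label{eqCycle}
\{2,3\},\quad\{3,4\},\quad\{1,4\},\quad\{1,2,4,5\},\quad\{2,5\},
\end{equation}
in this cyclic order. For each of them $p_S\in L_J$ and $\bar p_S\in\interior\Pi$. The differences of consecutive points $p_S$ are
\[
g_4-g_2,\quad g_1-g_3,\quad g_2+g_5,\quad-g_1-g_4,\quad g_3-g_5,
\]
and none of them has zero projection. A cycle of length five cannot be properly colored with two colors. Hence there are at least three distinct points among the $\bar p_S$.

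The points $0$ and $g_1+g_2$ also belong to $L_J$, and they project to two distinct vertices of $\Pi$. So we have five points $p\in L_J$ with distinct projections. The segments $K+p$ are disjoint, and each has mass $h$ by (ii).

Let $w=\delta(g_3+g_4)$, where $\delta>0$ is small. Then all five segments $K+p+w$ lie in $\interior\Om$. For the last two this is \eqref{eqLift}, and for the first three it follows from \eqref{eqLift} and the compactness of $K$. By (i), $5h\le1$.

\subsection{}
Now suppose that some index is missing from $J$. The relabeling which replaces $(g_1,\dots,g_m)$ by $(g_2,\dots,g_m,-g_1)$ only translates $\Om$. Since $J$ has odd size, it takes $L_J$ to the group associated with the shifted index set. So we may assume that $m\notin J$.

Put $F=F_m$, let $F^\circ$ be its relative interior, and let $H$ be the plane containing it. We call $y(x)=\bar x\wedge\bar g_m$ the \emph{height} of $x$. Then $H=\{y=0\}$ and $y(g_j)>0$ for $j<m$, so $F$ is the lowest facet of $\Om$. Let
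\[
Y=F^\circ\cup\interior\Om .
\]
Any compact subset of $Y$ can be moved into $\interior\Om$ by a small translation. Thus $\mu(Y+t)\le1$ for all $t$.

Until the end of this section, $S$ denotes a \emph{proper} subset of $\{1,\dots,m-1\}$. We have
\begin{equation}\label{eqCopies}
F^\circ+p_S\subset Y .
\end{equation}
Indeed, $F+p_S\subset\Om$, and a supporting plane through a point of $F^\circ+p_S$ must be parallel to $H$. This happens only for $S=\emptyset$.

By (ii) and (iii), the measure $\sigma_F*\mu$ is invariant under the group $L$ generated by all the $g_j$. Its restriction to a plane parallel to $H$ has the density $x\mapsto\mu(x-F)$ with respect to area. Since $F$ is centrally symmetric and $L$ is countable, we get that for almost every $t\in H$,
\begin{equation}\label{eqEqual}
\mu(F^\circ+p+t)=\mu(F^\circ+t),\qquad p\in L .
\end{equation}
Here we also used that for almost every $t \in H$ the boundaries of these polygons carry no mass.

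Let $p_0$ be one of $g_1,g_2$, to be specified below. We replace $\mu$ by its translate by $p_0$. All the properties above are preserved, and now $\mu(K+p)=h$ for $p\in p_0+L_J$. We have $G+sg_m\subset F^\circ$ for $0<s<1$. So there are arbitrarily small $t\in H$ for which \eqref{eqEqual} holds and $K\subset F^\circ+t$. For a sufficiently small such $t$, each of the following sets lies in $Y+t$ and has mass at least $h$:
\begin{enumerate}
\item[(a)] the polygons $F^\circ+p_S+t$;
\item[(b)] the segments $K+p_S$, where $p_S\in p_0+L_J$;
\item[(c)] the segments $K+p_S+g_m$, where $p_S\in p_0+L_J$ and $\bar p_S+\bar g_m\in\interior\Pi$.
\end{enumerate}
For (a) this follows from \eqref{eqCopies}, \eqref{eqEqual} and the inclusion $K+p_0\subset F^\circ+p_0+t$. The segments in (b) lie in the polygons in (a). For (c) we use \eqref{eqLift} and the fact that $g_m\in L_J$. Each of these sets lies in the plane of height $y(p_S)$.

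\subsection{}
Let $N$ be the number of distinct subset sums of the positive numbers $y(g_1),\dots,y(g_{m-1})$. The heights $y(p_S)$ take $N-1$ values. Take $p_0=g_1$. At height $y(g_1)$ we have the two disjoint segments $K+g_1$ and $K+g_1+g_m$. At each of the other $N-2$ heights we have a polygon. Hence $Nh\le1$, and we are done if $N\ge5$.

Adding the numbers $y(g_j)$ one by one in increasing order produces $m$ distinct sums, and so does adding them in decreasing order. If $N=m$ these two lists coincide, and all the $y(g_j)$ are equal. So the only remaining case is
\[
m=4,\qquad y(g_1)=y(g_2)=y(g_3).
\]
There are now three available heights. As $J$ is either $\{1,2,3\}$ or a single point, there are $j<k\le3$ with $g_k-g_j\in L_J$. Take $p_0=g_j$.

If $\bar g_k\ne\bar g_j+\bar g_4$, then the middle height carries the three disjoint segments
\[
K+g_j,\qquad K+g_k,\qquad K+g_j+g_4 .
\]
The last one is of type (c) because $j\le2$. Each of the other two heights carries a polygon.

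If $\bar g_k=\bar g_j+\bar g_4$, let $l$ be the remaining index in $\{1,2,3\}$. The projection of $F^\circ$ is the open segment from $0$ to $\bar g_4$. Hence the five polygons $F^\circ+p_S+t$, with
\[
S=\emptyset,\quad\{j\},\quad\{k\},\quad\{j,l\},\quad\{k,l\},
\]
are disjoint. In both cases $5h\le1$, and \lemref{lemFive} is proved. \qed

\section{Density of the orthogonal set, I}\label{secDenI}

\subsection{}
A \emph{layer} of $\Lam$ is the set of its points with a given third coordinate. A \emph{class} is the set of its points with a given third coordinate modulo $\Z$. By \eqref{eqComp}, two incompatible points always belong to the same class and to different layers. In this section we prove:

\begin{lem}\label{lemOne}
If at most one class fails to be aligned, then $D(\Lam)\le|\Om|/5$.
\end{lem}

Fix a function $\psi\in L^2(\R^2)$ of norm one, supported in the unit disk. For $R\ge1$, $\omega\in\R^2$ and $s\in\R$ define
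\[
\varphi_{R,\omega,s}(x)=R\,\psi(R\bar x)\,e^{2\pi i\dotprod{\omega}{\bar x}}\cdot\1_{[0,1]}(x_3)\,e^{2\pi isx_3}.
\]
This function has norm one in $L^2(\R^3)$, and
\begin{equation}\label{eqPacket}
|\hat\varphi_{R,\omega,s}(\lam)|^2=R^{-2}\,|\hat\psi((\bar\lam-\omega)/R)|^2\,\sinc^2(\lam_3-s).
\end{equation}
For aligned sets, Bessel's inequality for these functions can be improved by a factor of five.

\begin{lem}\label{lemBessel}
Given $\delta>0$ there is $R$ such that, for every aligned $\Gamma\subset\Lam$ and all $\omega,s$,
\[
\sum_{\lam\in\Gamma}|\hat\varphi_{R,\omega,s}(\lam)|^2\le(\tfrac15+\delta)\,|\Om| .
\]
\end{lem}

\begin{proof}
If not, there are functions $\varphi_r$ of the above form, with $R_r\to\infty$, and finite aligned sets $\Gamma_r$ for which the inequality fails. By \lemref{lemAligned} we may assume that each $z(\Gamma_r)$ lies in a coset of the same group $\ell_J$. Let $f_r$ be the positive multiple of $\sum_{\lam\in\Gamma_r}\hat\varphi_r(\lam)e_\lam$ with $\int_\Om|f_r|^2=1$. By \eqref{eqEnergy},
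\begin{equation}\label{eqBig}
\Big|\int f_r\overline{\varphi_r}\,\Big|^2=\frac1{|\Om|}\sum_{\lam\in\Gamma_r}|\hat\varphi_r(\lam)|^2>\tfrac15+\delta .
\end{equation}
Pass to a subsequence along which $|f_r|^2dx$ converges vaguely to a measure $\mu$. The frequencies of $|f_r|^2$ lie in $\Gamma_r-\Gamma_r$. So $|f_r|^2$ is invariant under $L_J$, and by \eqref{eqFacet} the function $\sigma_{F_k}*|f_r|^2$ is invariant under $\tau_k$. Both properties pass to the limit. In view of \eqref{eqWindow}, \lemref{lemFive} applies, and $\mu(G)\le1/5$.

Fix $0<\eta<\frac12$. The part of $\varphi_r$ where $\eta\le x_3\le1-\eta$ has norm at most one, and is supported in tubes which shrink to a compact subsegment of $G$. The rest of $\varphi_r$ has norm $\sqrt{2\eta}$. By \eqref{eqEnergy}, the $f_r$ are bounded in $L^2$ on every bounded set. Hence the Cauchy--Schwarz inequality gives
\[
\limsup_{r\to\infty}\Big|\int f_r\overline{\varphi_r}\,\Big|\le\mu(G)^{1/2}+C\sqrt{\eta},
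\]
where $C$ does not depend on $\eta$. For small $\eta$ this contradicts \eqref{eqBig}.
\end{proof}

\subsection{}
\begin{proof}[Proof of \lemref{lemOne}]
Choose $\theta$ so that every class, except possibly the one with $\lam_3\in\theta+\Z$, is aligned. By \eqref{eqComp}, for each $n\in\Z$ the set
\[
\Gamma_n=\{\lam\in\Lam\;:\;\lam_3=\theta+n\ \text{ or }\ \lam_3\notin\theta+\Z\}
\]
is aligned. By \eqref{eqPacket}, $\hat\varphi_{R,\omega,\theta+n}$ vanishes on $\Lam\setminus\Gamma_n$. So for $0<\delta<1$, and $R$ as in \lemref{lemBessel},
\begin{equation}\label{eqAll}
\sum_{\lam\in\Lam}|\hat\varphi_{R,\omega,\theta+n}(\lam)|^2\le(\tfrac15+\delta)\,|\Om|,\qquad\omega\in\R^2,\ n\in\Z .
\end{equation}
On the other hand, for each $\lam$ we have
\[
\sum_{n\in\Z}\int_{\R^2}|\hat\varphi_{R,\omega,\theta+n}(\lam)|^2\,d\omega=1 .
\]
There is $M$, independent of $\lam$, such that the points $(\omega,\theta+n)$ within distance $M$ of $\lam$ contribute at least $1-\delta$. Given a cube $Q$ of side $\rho$, we sum and integrate \eqref{eqAll} over the points $(\omega,\theta+n)$ in the concentric cube of side $\rho+2M$. This yields
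\[
(1-\delta)\,\#(\Lam\cap Q)\le(\tfrac15+\delta)\,|\Om|\,(\rho+2M+1)^3 .
\]
Let $\rho\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Density of the orthogonal set, II}\label{secDenII}

It remains to treat the opposite case.

\begin{lem}\label{lemTwo}
If at least two classes fail to be aligned, then $D(\Lam)\le|\Om|/5$.
\end{lem}

\subsection{}
Let $A$ and $B$ be two distinct classes, containing incompatible pairs $a,a'$ and $b,b'$ respectively. Every point outside $A$ is compatible with both $a$ and $a'$. So by Corollary~\ref{corDiamond},
\begin{equation}\label{eqOut}
\text{two compatible points outside $A$ have the same value of $z$,}
\end{equation}
and the same is true for $B$. This has three consequences.

First, $z$ is constant on every layer, since a layer is aligned and is disjoint from $A$ or from $B$.

Second, $\Lam=A\cup B$. A point $\lam$ in a third class would be compatible with $b$ and $b'$, and \eqref{eqOut} would give $z(b)=z(\lam)=z(b')$. This is impossible, as $b,b'$ are incompatible.

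Third, $z(\lam)\ne z(\lam')$ for $\lam\in A$ and $\lam'\in B$. Otherwise $\lam'$, like $\lam$, would be compatible with $b$ and $b'$, and we would reach the same contradiction.

We denote the layers of $A$ and $B$ by $A_n$ and $B_n$ ($n\in\Z$), where their third coordinates are $\theta+n$ and $\theta'+n$ respectively, and
\begin{equation}\label{eqHalf}
0<|\theta-\theta'|\le\tfrac12 .
\end{equation}
Some of the layers may be empty.

\subsection{}
Since $z$ is constant on the layers, each layer lies in a translate of $M^*\times\{0\}$, where
\[
M^*=\{\xi\in\R^2\;:\;\dotprod{\xi}{\bar g_j}\in\Z\ \text{ for all $j$}\}.
\]
This is a discrete group. If its rank is less than two, then $D(\Lam)=0$. Otherwise it is a lattice of some density $V$, and
\[
D(\Lam)\le2V .
\]
So we are done if $|\Om|\ge10V$. From now on we assume that
\begin{equation}\label{eqSmall}
|\Om|<10V .
\end{equation}

The lattice $M$ dual to $M^*$ has covolume $V$ and contains all the $\bar g_j$. Hence $d_{jk}=(\bar g_j\wedge\bar g_k)/V$ is a positive integer for $j<k$, and
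\[
|\Om|\ge|\Pi|=V\sum_{j<k}d_{jk}.
\]
By \eqref{eqSmall} we must have $m=4$. The identity $d_{13}d_{24}=d_{12}d_{34}+d_{14}d_{23}$ shows that the six integers $d_{jk}$ are not all equal to one. Therefore
\begin{equation}\label{eqSeven}
|\Pi|\ge7V .
\end{equation}
Each $\bar g_k$ is a primitive vector of $M$. Indeed, suppose that $\bar g_k=qg'$ with $g'\in M$ and $q\ge2$. Then \eqref{eqSeven} also holds for the octagon in which $\bar g_k$ is replaced by $g'$. So $|\Pi|\ge7V+3(q-1)V$, contrary to \eqref{eqSmall}.

\subsection{}
Fix $n$ for which $A_n$ and $B_n$ are both non-empty. The difference of the values of $z$ on these two layers is a non-zero element of some $\ell_J$. As $J$ has odd size and $m=4$, there is an index $k\notin J$. By \eqref{eqSign},
\begin{equation}\label{eqCross}
\dotprod{\xi}{g_k}\in\Z\quad\text{and}\quad\dotprod{\xi}{\tau_k}\notin\Z,\qquad\xi\in A_n-B_n .
\end{equation}
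We claim that
\begin{equation}\label{eqNonzero}
\dotprod{\xi}{g_k}\ne0,\qquad\xi\in A_n-B_n .
\end{equation}
Suppose that $\dotprod{\xi}{g_k}=0$ for some such $\xi$. Each generator of $Z_k$ has the form $\alpha g_k+\beta\vec e_3$ with $\alpha>0$, and the coefficients $\beta$ sum to zero. Let $v=\alpha g_k+\beta\vec e_3$ be the generator with the largest ratio $\beta/\alpha$, so that $\beta\ge0$. The two edges of $F_k$ parallel to $v$ are
\[
[0,v]+\vec e_3\quad\text{and}\quad[0,v]+(g_k-v).
\]
We apply \eqref{eqEdge} to this pair of edges. By \eqref{eqCross}, it follows that
\[
(1+\beta)\xi_3\in\Z\quad\text{or}\quad\beta\xi_3\in\Z\setminus\{0\}.
\]
In either case \eqref{eqHalf} implies that $\beta\ge1$.

Now $\Om$ contains the zonotope generated by $\vec e_3$, $v$, $g_k-v$ and the three vectors $g_j$, $j\ne k$. In the formula for its volume, the triples containing $\vec e_3$ contribute $|\Pi|$. Each of the three triples $v,\,g_k-v,\,g_j$ contributes $\beta\,|\bar g_k\wedge\bar g_j|\ge V$. Hence $|\Om|\ge7V+3V$, contrary to \eqref{eqSmall}. This proves \eqref{eqNonzero}.

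\subsection{}
Since $\bar g_k$ is primitive, the map $\xi\mapsto\dotprod{\xi}{\bar g_k}$ takes $M^*$ onto $\Z$. So by \eqref{eqCross}, the coset of $M^*\times\{0\}$ which contains $A_n-B_n$ has a point $\eta_n$ with $\dotprod{\eta_n}{g_k}=0$. The kernel of the same map is non-trivial, and the third coordinate of $\eta_n$ is $\theta-\theta'$. Thus $\eta_n$ can be chosen with a bound independent of $n$.

The sets $A_n$ and $B_n+\eta_n$ lie in one coset of $M^*\times\{0\}$, and by \eqref{eqNonzero} they are disjoint. In other words, after a one-to-one bounded displacement of its points, $\Lam$ is contained in a union of translates of $M^*\times\{0\}$, one in each plane $\{x_3=\theta+n\}$. (If $A_n$ is empty, we just move $B_n$ vertically.) By \eqref{eqSeven},
\[
D(\Lam)\le V\le|\Om|/7 .
\]
This completes the proof of \lemref{lemTwo}. \qed

\section{Proof of the main results}\label{secProof}

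\subsection{}
\begin{proof}[Proof of \thmref{thmMain}]
Let $d=3$. By Theorems \ref{thmPoly} and \ref{thmZon}, $\Om$ is a zonotope, and it has an orthogonal set of upper density greater than $|\Om|/5$ which satisfies \eqref{eqFacet} and \eqref{eqEdge}. By Lemmas \ref{lemOne} and \ref{lemTwo}, no belt of $\Om$ has $8$ or more facets. So $\Om$ tiles, by the Venkov--McMullen theorem.

If $d=2$, apply this to $\Om\times[0,1]$ and the orthogonal set $\Lam\times\Z$. A generic horizontal section of the resulting tiling is a tiling of the plane by translates of $\Om$.
\end{proof}

\subsection{}
\begin{proof}[Proof of \thmref{thmSharp}]
We use one of the five-fold octagons of \cite{YZ21}. Let $\Om\subset\R^2$ be the sum of the segments $[0,v]$, where $v$ runs through
\[
(-\tfrac14,1),\quad(\tfrac14,1),\quad(\tfrac34,1),\quad(1,0).
\]
Being an octagon, it does not tile by translations. For $0<s<1$, its horizontal sections at the heights $s$, $s+1$ and $s+2$ are
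\[
[-\tfrac s4,\,1+\tfrac{3s}4],\qquad[\tfrac{s-1}4,\,\tfrac{s+7}4],\qquad[\tfrac{3s}4,\,2-\tfrac s4].
\]
The second interval has length $2$. The first one, together with the third one shifted by $1$, forms an interval of length $3$. Hence the translates of $\Om$ along $\Z^2$ cover almost every point exactly five times. It follows that $|\Om|=5$, and that $\Z^2$ is an orthogonal set. For $d\ge3$, take $\Om\times[0,1]^{d-2}$ and $\Z^d$.
\end{proof}

\section{Remarks and open problems}\label{secRem}

\subsection{}
The natural full statement, which we have not proved, is the following.

\begin{problem}\label{probAll}
Let $\Om\subset\R^d$ $(d\ge4)$ be a convex body with an orthogonal set of upper density greater than $|\Om|/5$. Must $\Om$ tile by translations?
\end{problem}

Already for lattices, this asks whether a convex body with a $q$-fold lattice tiling, $q\le4$, must have an ordinary tiling. We are not aware of a proof of this for $d\ge4$.

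\thmref{thmPoly} holds in every dimension. After that, the assumption $d=3$ was used in two ways. The centrally symmetric facets made $\Om$ a zonotope, which provided the inclusions in \secref{secFive}. Also, the $(d-2)$-dimensional faces were segments. This gave the simple rule \eqref{eqComp}, on which the dichotomy of Sections \ref{secDenI} and \ref{secDenII} rests.

\subsection{}
One four-dimensional case follows from our results, by the strip argument of Kolountzakis (see \cite[Section 4]{GL20}).

\begin{thm}
The answer to Problem~\ref{probAll} is positive for convex prisms in $\R^4$.
\end{thm}

\begin{proof}
We may assume that $\Om=\Sigma\times[0,1]$, where $\Sigma \subset \R^3$. Let $\Lam$ be the given orthogonal set. For each $n\in\Z$, the points of $\Lam$ with $n\le\lam_4<n+1$ project injectively onto an orthogonal set for $\Sigma$, since $\hat\1_{[0,1]}$ has no zeros in $(-1,1)$. By the pigeonhole principle, some sequence of these sets satisfies the hypothesis of \lemref{lemRec} with $D\ge D(\Lam)$. So $\Sigma$ has an orthogonal set of upper density greater than $|\Sigma|/5$. By \thmref{thmMain} it tiles, and hence so does $\Om$.
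\end{proof}

\subsection{}
For $q\le4$, \thmref{thmMain} shows that in dimensions two and three an orthogonal set of density $|\Om|/q$ can be replaced by an orthogonal lattice of at least the same density. We do not know whether this persists at lower densities.

\begin{problem}
Let $\Om$ be a convex body in $\R^2$ or $\R^3$ having an orthogonal set of positive upper density. Is the largest density of an orthogonal set always attained by a lattice?
\end{problem}

\end{document}
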